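# Test modules of Rees algebras from the generic fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ajit and Simper decomposed the test modules of the Rees algebra and the extended Rees algebra of an ideal into test modules of powers of that ideal. We prove their theorem directly from the definition of a test module. The proof consists of two elementary lemmas and one comparison of coefficients, and it treats both algebras and all degrees at once.

## 1. Introduction

All rings are Noetherian and $F$-finite of characteristic $p>0$. We write $q=p^e$ and $q'=p^{e'}$.

Let $R$ be a reduced ring and $\mathfrak a\subseteq R$ an ideal of positive height, so that $\mathfrak a$ contains a nonzerodivisor. Put
$$S=R[\mathfrak at],\qquad T=R[\mathfrak at,t^{-1}],\qquad \deg t=1.$$
We set $\mathfrak a^j=R$ for integers $j\le0$, and $\tau(\omega_R,\mathfrak a^s)=\tau(\omega_R)$ for real $s\le 0$.

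**Theorem** (Ajit–Simper [AS, Theorem A]). *For every real $\lambda\ge0$,*
$$\tau\big(\omega_S,(\mathfrak aS)^\lambda\big)=\bigoplus_{n\ge1}\tau(\omega_R,\mathfrak a^{n+\lambda})\,t^n,
\qquad
\tau\big(\omega_T,(t^{-1})^\lambda\big)=\bigoplus_{n\in\mathbb Z}\tau(\omega_R,\mathfrak a^{n+\lambda})\,t^n .$$
*In particular, the two modules agree in positive degrees. The second is $\tau(\omega_R,\mathfrak a^\lambda)$ in degree $0$ and $\tau(\omega_R)$ in every degree $n\le-\lambda$.*

The ring $R$ need not be local, normal or equidimensional, and its dimension is arbitrary.

### Previous results

Hara and Yoshida [HY, Theorem 5.1] obtained the formula for $S$ with $\lambda=0$ when $R$ is Gorenstein local, $\mathfrak a$ is primary to the maximal ideal and $S$ is $F$-rational. Kotal and Kummini [KK, Theorem 1.1] proved it with $\lambda=0$ for the normalized Rees algebra, under Cohen–Macaulay hypotheses, when $\mathfrak a$ has a reduction generated by a system of parameters. Analogues in characteristic zero are due to Hyry [Hy], Budur–Mustață–Saito [BMS] and Ajit [A].

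The only earlier proof of the full theorem that I know is that of [AS]. It uses:

1. the equality $[\omega_S]_n=[\omega_T]_n$ for $n>0$, proved with long exact sequences in local cohomology and Hartshorne–Lichtenbaum vanishing;
2. a description of $\omega_S$ on the blowup, from the Sancho de Salas sequence;
3. the invariance of test modules under normalization;
4. the Schwede–Tucker formula for test modules on the normalized blowup [ST, Proposition 3.6];
5. separate arguments for $n+\lambda$ positive, zero and negative.

### What is new

The contribution of this note is a proof that needs none of these five steps. A test module can be regenerated from any submodule of it that has full rank (Lemma 1). So we never compute $\omega_S$ or $\omega_T$. We need them only over the total ring of fractions $K$ of $R$, where $S$ and $T$ become $K[t]$ and $K[t,t^{-1}]$. There we find a submodule of the form $\bigoplus_j\mathfrak a^jc\,\omega_R\,t^j$ inside the test module (Lemma 2). Regenerating from it gives, in degree $n$, the formula for $\tau(\omega_R,\mathfrak a^{n+\lambda})$.

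The outside inputs are the existence of the objects in the statement and three basic properties of canonical modules, listed in §2. None of these concerns Rees algebras. The whole proof is in §3. In §4 we note that it also applies to Noetherian filtrations.

## 2. Definitions

### Canonical modules

Fix a dualizing complex $D$ of $R$ and an isomorphism $D\cong F^!D$. These are the data that define the trace of Frobenius. They exist because $R$ is a quotient of an $F$-finite regular ring [G, Remark 13.6].

Let $A$ be a reduced $R$-algebra essentially of finite type, with structure morphism $f$. As usual, $\omega_A$ is the lowest nonzero cohomology module of $f^!D$. The induced trace of Frobenius is an additive map
$$\kappa:\omega_A\to\omega_A,\qquad \kappa(a^px)=a\,\kappa(x).$$
If $A$ is graded, $\omega_A$ has its usual grading. When $R$ is local, graded local duality identifies $\omega_S$ and $\omega_T$ with the graded canonical modules used in [AS].

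We use the following standard facts. See [H] for the duality theory, and [BK, §1.3] and [St, §4] for the formula in (C3).

**(C1)** The module $\omega_A$ is finitely generated and torsion-free. If $A$ is a field, then $\omega_A$ is one-dimensional and $\kappa$ is surjective.

**(C2)** The formation of $(\omega_A,\kappa)$ commutes with inverting nonzerodivisors.

**(C3)** We have $\omega_{A[t]}=\omega_A[t]\,dt$, with $\deg dt=\deg t$. Its trace is the tensor product of $\kappa$ with the Cartier operator of $\mathbb F_p[t]$. That is, it sends $wt^j\frac{dt}t$ to $\kappa(w)t^{j/p}\frac{dt}t$ if $p\mid j$, and to $0$ otherwise.

### Test modules

Let $\mathfrak b\subseteq A$ be an ideal containing a nonzerodivisor, and let $\lambda\ge0$. Call an $A$-submodule $J\subseteq\omega_A$

- *full* if $c\,\omega_A\subseteq J$ for some nonzerodivisor $c\in A$;
- *stable* if $\kappa^e\big(\mathfrak b^{\lceil\lambda(q-1)\rceil}J\big)\subseteq J$ for all $e\ge0$.

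The test module $\tau(\omega_A,\mathfrak b^\lambda)$ is the smallest full stable submodule of $\omega_A$; see [SS] for background. For a domain, "full" means "nonzero". Requiring stability under all maps $F^e_*\omega_A\to\omega_A$, as in [AS], gives the same module (§4.1).

## 3. Proof of the theorem

The first lemma is a form of the familiar generation formula for test ideals and modules; compare [HT, Lemma 2.1], [B, Theorem 3.11] and [ST, §2].

**Lemma 1.** *If $N$ is a full submodule of $\omega_A$ contained in $\tau(\omega_A,\mathfrak b^\lambda)$, then*
$$\tau(\omega_A,\mathfrak b^\lambda)=\sum_{e\ge0}\kappa^e\big(\mathfrak b^{\lceil\lambda q\rceil}N\big).$$

*Proof.* The sum is a submodule of $\tau(\omega_A,\mathfrak b^\lambda)$, because the latter is stable and contains $N$. The sum is full, because it contains $\mathfrak b^{\lceil\lambda\rceil}N$. It is stable, because
$$\kappa^{e'}\Big(\mathfrak b^{\lceil\lambda(q'-1)\rceil}\,\kappa^e\big(\mathfrak b^{\lceil\lambda q\rceil}N\big)\Big)
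\subseteq\kappa^{e+e'}\big(\mathfrak b^{\,q\lceil\lambda(q'-1)\rceil+\lceil\lambda q\rceil}N\big)
\subseteq\kappa^{e+e'}\big(\mathfrak b^{\lceil\lambda qq'\rceil}N\big).$$
Minimality gives equality. ∎

For the rest of this section, let $(A,\mathfrak b,I)$ be either
$$(S,\ \mathfrak aS,\ \mathbb Z_{\ge1})\qquad\text{or}\qquad(T,\ t^{-1}T,\ \mathbb Z),$$
and put $\tau=\tau(\omega_A,\mathfrak b^\lambda)$.

Let $K$ be the total ring of fractions of $R$, which is a finite product of fields, and let $W=\omega_R\otimes_RK$. Since $\mathfrak aK=K$, the ring $A\otimes_RK$ is $K[t]$ or $K[t,t^{-1}]$ respectively, and $\mathfrak b$ generates its unit ideal. We suppress the symbol $dt/t$, which has degree $0$. Then (C1)–(C3) give a graded inclusion
$$\omega_A\subseteq\omega_A\otimes_RK=\bigoplus_{j\in I}Wt^j, \tag{1}$$
and the trace acts by
$$\kappa^e(wt^j)=\begin{cases}\kappa^e(w)\,t^{j/q}&\text{if }q\mid j,\\ 0&\text{otherwise.}\end{cases} \tag{2}$$
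We prove the theorem as an equality of submodules of (1).

The second lemma is the usual argument that isolates one term of a polynomial by Frobenius.

**Lemma 2.** *There is a nonzerodivisor $c\in R$ with $c\,\omega_R\,t\subseteq\tau$.*

*Proof.* Put $J=\tau\otimes_RK$. This is a $K[t]$-submodule of (1). It satisfies $\kappa(J)\subseteq J$, because $\tau$ is stable and $\mathfrak b$ has become the unit ideal.

Let $k$ be a field factor of $K$ whose corresponding summand $V$ of $W$ is nonzero. By (C1), $\dim_kV=1$ and $\kappa(V)=V$. Since $\tau$ is full, $J$ contains a nonzero Laurent polynomial with coefficients in $V$. Multiplying it by a suitable positive power of $t$, we obtain, for some large $q=p^e$, an element
$$h=v_1t+v_2t^2+\dots+v_qt^q\in J,\qquad v_i\in V,\quad v_q\ne0.$$
By (2),
$$J\supseteq\kappa^e(kh)=\kappa^e(kv_q)\,t=\kappa^e(V)\,t=Vt.$$
Summing over the factors gives $Wt\subseteq J$. As $\omega_R$ is finitely generated, clearing denominators gives $c$. ∎

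*Proof of the Theorem.* Take any $c$ as in Lemma 2, and put
$$M=c\,\omega_R,\qquad N=\mathfrak b\cdot Mt\subseteq\tau .$$
For both choices of $(A,\mathfrak b,I)$, the definitions of $S$ and $T$ give
$$\mathfrak b^mN=\bigoplus_{j\in I}\mathfrak a^{j+m}M\,t^j\qquad(m\ge0). \tag{3}$$
Taking $m=0$ shows that $N\otimes_RK=\omega_A\otimes_RK$. Since $\omega_A$ is finitely generated over $A$, the submodule $N$ is full.

Apply Lemma 1 to $N$. By (2), only the terms of (3) with $j=nq$, $n\in I$, survive $\kappa^e$. Hence
$$\tau=\sum_{e\ge0}\kappa^e\big(\mathfrak b^{\lceil\lambda q\rceil}N\big)
=\bigoplus_{n\in I}\Big(\sum_{e\ge0}\kappa^e\big(\mathfrak a^{\,nq+\lceil\lambda q\rceil}M\big)\Big)\,t^n. \tag{4}$$

Now fix $n\in I$ and put $\mu=\max(n+\lambda,0)$, so that
$$\mathfrak a^{\,nq+\lceil\lambda q\rceil}=\mathfrak a^{\lceil\mu q\rceil}\quad\text{for all }q.$$
Formula (4) holds for every $c$ satisfying Lemma 2. We may therefore multiply $c$ by a further nonzerodivisor and assume that $M\subseteq\tau(\omega_R,\mathfrak a^\mu)$. Lemma 1, now applied over $R$, says that the coefficient of $t^n$ in (4) is $\tau(\omega_R,\mathfrak a^\mu)$. ∎

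## 4. Remarks

### 4.1. Stability under all maps

We check that the two definitions mentioned in §2 agree, for any pair $(A,\mathfrak b)$ as in that section.

By duality for Frobenius, every $A$-linear map $F^e_*\omega_A\to\omega_A$ has the form $\kappa^e\circ g$ with $g\in\operatorname{End}_A(\omega_A)$. So it suffices to show that each such $g$ preserves $\tau(\omega_A,\mathfrak b^\lambda)$. By (C1) and (C2), $g$ is multiplication by an element of the total ring of fractions of $A$. In Lemma 1, take $N$ of the form $c\,\omega_A$. Then $gN\subseteq N$, and so
$$g\,\kappa^e\big(\mathfrak b^{\lceil\lambda q\rceil}N\big)=\kappa^e\big(\mathfrak b^{\lceil\lambda q\rceil}g^qN\big)\subseteq\kappa^e\big(\mathfrak b^{\lceil\lambda q\rceil}N\big).$$
Thus $g$ preserves every term of the sum in Lemma 1.

### 4.2. Filtrations

The proof for $T$ does not need the algebra to be generated in degrees $\pm1$. Let $(\mathfrak a_j)_{j\in\mathbb Z}$ be a decreasing family of ideals of positive height, with $\mathfrak a_j=R$ for $j\le0$ and $\mathfrak a_i\mathfrak a_j\subseteq\mathfrak a_{i+j}$. Suppose that $\bigoplus_{j\ge0}\mathfrak a_jt^j$ is a finitely generated $R$-algebra, and choose $r\ge1$ with $\mathfrak a_{rm}=\mathfrak a_r^m$ for all $m\ge0$.

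**Proposition.** *For $T'=\bigoplus_{j\in\mathbb Z}\mathfrak a_jt^j$ and $\lambda\ge0$,*
$$\tau\big(\omega_{T'},(t^{-1})^\lambda\big)=\bigoplus_{n\in\mathbb Z}\tau\big(\omega_R,\mathfrak a_r^{(n+\lambda)/r}\big)\,t^n.$$

*Proof.* We still have $T'\otimes_RK=K[t,t^{-1}]$, so the argument up to (4) applies with $\mathfrak a_j$ in place of $\mathfrak a^j$. The coefficient of $t^n$ is therefore $\sum_e\kappa^e(\mathfrak a_{\lceil\mu q\rceil}M)$, where $\mu=\max(n+\lambda,0)$.

We may take $M=aM'$, where $a\in\mathfrak a_r$ is a nonzerodivisor and $M'\subseteq\tau(\omega_R,\mathfrak a_r^{\mu/r})$ is full. The inequalities $\lceil\mu q\rceil\le r\lceil\mu q/r\rceil\le\lceil\mu q\rceil+r$ give
$$\mathfrak a_r^{\lceil\mu q/r\rceil}M\subseteq\mathfrak a_{\lceil\mu q\rceil}M\subseteq\mathfrak a_r^{\lceil\mu q/r\rceil}M'.$$
Apply $\kappa^e$ and sum over $e$. By Lemma 1, both outer sums equal $\tau(\omega_R,\mathfrak a_r^{\mu/r})$. ∎
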